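\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\MF}{\mathit{MF}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tors}{Tors}

\title{The $3$-local $\tmf$ homology of cyclic groups and stunted lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\tmf$ homology of $BC_{3^r}$ for every $r$, and of the infinite stunted lens spaces modulo $3^r$ with odd bottom cell. This extends Hill's computation for $B\Sigma_3$ to all finite groups with cyclic Sylow $3$-subgroups. We determine the $\tmf$ homology of the cofiber of the transfer as a module, correcting the earlier description for $\Sigma_3$. We also show that $\tmf^{tC_3}$ is a product of suspensions of $\ku$, and we settle Hill's conjecture on $\tmf^{t\Sigma_3}$.
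\end{abstract}
\maketitle

\section{Introduction}

This paper computes the $3$-local $\tmf$ homology of every finite group whose Sylow $3$-subgroups are cyclic. Hill treated the group $\Sigma_3$ by adapting Mahowald's computation of $\ko_*(\mathbb RP^\infty)$ \cite{Hill}. He was motivated in part by the $v_2$ periodic Goodwillie tower, which also requires the stunted forms of $B\Sigma_3$. Our main result, Theorem \ref{main}, covers these as well. It writes the $\tmf$ homology of the stunted lens space $L_k^\infty$ modulo $3^r$ as an explicit sum of cyclic groups, in every degree, for all odd $k$ and all $r$. Hill's groups are one stable summand of the case $r=1$, $k=1$.

For complex oriented theories the answer is classical. Yanagida and Hashimoto found the groups for $K$-theory \cite{Yanagida,Hashimoto}. Bahri, Bendersky, Davis and Gilkey showed that the complex bordism of a group with periodic cohomology is additively its connective $K$-theory tensored with a polynomial ring \cite{BBDG}. We find a similar pattern for $\tmf$, with the discriminant $\Delta$ as the polynomial generator. The exponents of the $K$-theory formula change in a $3$-periodic way, and there is a $72$-periodic correction.

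We obtain two further results. First, the $\tmf$ homology of the cofiber of the transfer $B\Sigma_3\to S^0$ is the lattice of traces of level $3$ modular forms. This module is not isomorphic to the one given in \cite[Theorem 4.4]{Hill}, although the groups $\tmf_*(B\Sigma_3)$ stated there are correct. Second, after $3$-completion,
\[
\tmf^{tC_3}\simeq\prod_{j\in\Z}\Sigma^{6j}\ku,\qquad
\tmf^{t\Sigma_3}\simeq\prod_{j\in\Z}\Sigma^{12j}\big(\BP1\vee\Sigma^8\BP1\big).
\]
Thus there is no splitting with one copy of $\BP1$ every $12$ degrees, as predicted in \cite[Conjecture 7.2]{Hill}, but there is one with two copies. The Tate spectrum at the prime $2$ is treated by Bailey and Ricka \cite{BR}.

Our method is to compare $BC_n$ with $\mathbb CP^\infty$ by the Gysin sequence, and to replace the $n$-series of the formal group by the division polynomial. Lin, Tominaga and Yamashita use the same passage through the circle to determine genuine $C_3$-equivariant periodic $TMF$ \cite{LTY}. It rests on the topological Jacobi forms of Bauer and Meier \cite{BM}, to which \S\ref{ring} and \S\ref{proj} are closely related. We do not treat the prime $2$ or noncyclic Sylow subgroups.

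\subsection{Organization of Paper}
In \S\ref{ring}, we introduce a ring $J$ and describe the Gysin sequence in terms of it. In \S\ref{proj}, we find the $\tmf$ homology of the projective spaces in that sequence, and in \S\ref{transfer}, that of the cofiber of the transfer. The main algebraic computation occupies \S\ref{coker}, and the main theorem is proved in \S\ref{lens}. The Tate spectra are treated in \S\ref{tate}.

\subsection{Conventions and Notation}
All spectra are $3$-complete, and homology is reduced. We fix $n=3^r$ with $r\geq1$ and put $d=(n^2-1)/2$, so that $d\equiv1\bmod3$. We write $\res i\in\{0,1,2\}$ for the residue of $i$ modulo $3$. An element of \emph{weight} $w$ has topological degree $4w$.

Let $A=\Z_3[a_2,a_4,a_6]$ and $f(x)=x^3+a_2x^2+a_4x+a_6$, where $x$ has weight $1$ and $a_{2i}$ has weight $i$. Comodules are taken over the Hopf algebroid $(A,A[\rho])$ of curves $y^2=f(x)$ and translations of $x$ by $\rho$, and $H^*$ is their cohomology. For a finite type spectrum $W$ with even cells, put $\cF W=A\otimes_{MU_*}MU_*W$. The Adams--Novikov spectral sequence for $\tmf_*W$ has $E_2$ term $H^*(\cF W)$ \cite{Mathew,Rezk}. If the cells of $W$ lie in one class modulo $4$, its first possible differential is $d_5$.

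We use the following facts from \cite{Bauer}. The ring $H^0(A)$ is
\[\MF=\Z_3[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta).\]
In positive cohomological degrees, $H^*(A)$ agrees with $\F_3[\Delta,\beta]\otimes E(\alpha)$, where $\alpha=[\rho]$, and it is annihilated by $I=(3,c_4,c_6)$. The image of $\tmf_*\to\MF$ is $I+\Z_3[\Delta^3]$. Its kernel $\Gamma$ is the free $\F_3[\Delta^3]$-module on
$\alpha$, $\beta$, $\alpha\beta$, $\beta^2$, $[\alpha\Delta]$, $\beta^3$, $[\alpha\Delta]\beta$, $\beta^4$.
The degrees of these classes form the first of the two sets
\[D=\{3,10,13,20,27,30,37,40\},\qquad D'=\{7,10,17,20,27,34,37,44\}.\]

\section{The Fundamental Ring}\label{ring}

\subsection{Invariant Polynomials}
We extend the coaction to $A[x]$ by regarding $x$ as the coordinate on the curve, so that $f(x)$ is invariant. Put
\[u=\tfrac12f''(x),\qquad v=f'(x),\qquad b=f(x),\qquad J=\Z_3[u,v,b].\]
Then $A[x]=J[x]$, and the coaction fixes $J$ and translates $x$. Hence $A[x]$ is acyclic, with $H^0=J$. A subscript ${<m}$ will denote the elements of $x$-degree less than $m$. Division by the monic invariant polynomial $b$ gives
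\begin{equation}\label{badic}
A[x]=\bigoplus_{q\geq0}b^qA[x]_{<3},\qquad J=\bigoplus_{q\geq0}b^qJ_{<3},
\end{equation}
the first being a splitting of comodules.

The leading coefficient of an element of $J$ lies in $\MF$. Since $\MF$ embeds in $A/a_6$, setting $a_6=0$ preserves the $x$-degree on $J$. We shall need the following six elements, which are the coefficients of the classical covariants of a binary cubic. The right column gives their values at $x=1$, $a_2=a$, $a_4=c$, $a_6=0$.
\begin{equation}\label{cov}
\begin{array}{l@{\qquad}l}
\eta_0=u^2-3v & a^2-3c\\
\eta_1=uv-9b & 2(a^2-3c)+ac\\
\eta_2=v^2-3ub & (a^2-3c)+ac+c^2\\
\kappa_0=2u^3-9uv+27b & 2a^3-9ac\\
\kappa_1=u^2v-6v^2+9ub & (2a^3-9ac)+a^2c-6c^2\\
\kappa_2=6u^2b-uv^2-9vb & (2a^3-9ac)+2a^2c-12c^2-ac^2
\end{array}
\end{equation}
Thus $\eta_j$ and $\kappa_j$ have $x$-degree $j$, and their leading coefficients are unit multiples of $c_4$ and $c_6$ respectively.

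\begin{lemma}\label{leading}
The coefficients of $x^m$ in elements of $J_{<m+1}$ form all of $\MF$ if $3\mid m$, and form the ideal $I$ otherwise.
\end{lemma}

\begin{proof}
The powers of $b$ and their products with $u,v,\eta_j,\kappa_j$ give these coefficients. Conversely, suppose that $\phi x^m+\phi'x^{m-1}+\cdots$ is invariant. Then $m\phi\rho$ is the coboundary of $\pm\phi'$, so $m\phi\alpha=0$.
\end{proof}

Put $Q_m=A[x]/A[x]_{<m}$ and $P_m=J/J_{<m}\subset H^0(Q_m)$. Multiplication by $b$ identifies the pair $(Q_m,P_m)$ with $(Q_{m+3},P_{m+3})$. By \eqref{badic}, $Q_{3q}$ is acyclic with $H^0=P_{3q}$. The other two cases are described by
\begin{equation}\label{Qseq}
0\to Ab^q\to Q_{3q}\to Q_{3q+1}\to0,\qquad Q_{3q+2}\cong Ax^{3q+2}\oplus Q_{3q+3}.
\end{equation}
The connecting map of the exact sequence sends $x^{3q+1}$ to $\pm\alpha$. Hence in all cases
\begin{equation}\label{H0}
H^0(Q_m)=P_m+\Z_3[\Delta]x^m.
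\end{equation}

Let $\psi_n\in J$ be the $n$th division polynomial. It has weight $d$ and leading term $nx^d$. It is divisible by
\begin{equation}\label{psi3}
\psi_3=4ub-v^2\equiv a_2x^3+(a_2a_6-a_4^2)\mod3.
\end{equation}
Let $z=-x/y$ be the usual coordinate on the formal group. The function $x\circ[n]$ is a monic polynomial in $x$ of degree $n^2$ divided by $\psi_n^2$ \cite[Exercise 3.7]{Silverman}. Since $z^2x\in1+zA[[z]]$, taking square roots gives
\begin{equation}\label{nseries}
[n](z)\in z^{n^2}\psi_n\cdot\big(1+zA[[z]]\big).
\end{equation}

\subsection{The Gysin Sequence}
Let $\lambda$ be the standard representation of the circle. For each integer $j$, there is a cofiber sequence of Thom spectra
\[(\mathbb CP^\infty)^{j\lambda}\to(\mathbb CP^\infty)^{j\lambda+\lambda^{\otimes n}}\to\Sigma BC_n^{j\lambda}=\Sigma L_{2j}^\infty.\]
The representations extend to $O(2)$, so complex conjugation splits this sequence into two. For $k=2j+1$, let
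\[Y_k\to Z_k\to\Sigma X_k\]
be the summand in which $Y_k$ and $Z_k$ have cells in dimensions $k+1,k+5,\dots$. Then $X_k$ has cells in dimensions $k,k+1,k+4,k+5,\dots$. We have
\[L_k^\infty\simeq X_k\vee X_{k+2},\qquad BC_n\simeq X_1\vee X_3,\qquad BD_{2n}\simeq X_3,\]
where $D_{2n}$ is the dihedral group of order $2n$. Collapsing bottom cells gives compatible maps $Y_k\to Y_{k+4}$ and $Z_k\to Z_{k+4}$.

\begin{prop}\label{model}
Let $m\geq0$ be congruent to $k$ modulo $3$. Up to a shift of grading, the map $\cF Y_k\to\cF Z_k$ is multiplication by $\psi_n$ from $Q_m$ to $Q_{m+d}$. The collapse maps induce the projections $Q_i\to Q_{i+1}$.
\end{prop}

\begin{proof}
The comodules of the two Thom spectra are the continuous duals of the fractional ideals
\[z^jA[[z]]\supset z^j[n](z)A[[z]]=z^{j+n^2}\psi_nA[[z]].\]
We pair $h\in A((z))$ with an element $\phi$ of the first ideal by $\operatorname{Res}(h\phi\,dx/y)$, and with an element of the second by $\operatorname{Res}(h\phi\,dx/y\psi_n)$. Both pairings are invariant. They identify the dual of the inclusion with
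\[\psi_n\colon A((z))/z^{-j}A[[z]]\to A((z))/z^{-j-n^2}A[[z]].\]
Conjugation acts through $y\mapsto-y$. Our summands therefore have the bases $y^jx^i$, with $i\geq1-j$ and $i\geq1-j+d$ respectively. Now $1-j\equiv k\bmod3$, and $y$ is an invariant unit with $y^2=b$. Multiplying by a power of $y$ gives the result.
\end{proof}

\section{The $\tmf$ Homology of Stunted Projective Spaces}\label{proj}

\begin{prop}\label{YZ}
Let $W$ be $Y_k$ or $Z_k$, with $\cF W=Q_m$, and measure degrees from the bottom cell. The kernel of the edge map $\tmf_*W\to H^0(Q_m)$ is the torsion subgroup. Its image is spanned by $P_m$ and the classes $\Delta^lx^m$ with $\res l+\res m\leq2$. The torsion is as follows.
\begin{enumerate}
\item[(0)] If $m\equiv0\bmod3$, it is zero.
\item[(1)] If $m\equiv1\bmod3$, it is a free $\F_3[\Delta^3]$-module with one generator in each degree of $D'$. If $\xi$ is the generator in degree $7$, then those in degrees $10,20,27,37$ are $\alpha\xi,\alpha\beta\xi,\beta^2\xi,\beta^3\xi$.
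\item[(2)] If $m\equiv2\bmod3$, it is a copy of $\Gamma$ on the bottom cell.
\end{enumerate}
\end{prop}

\begin{proof}
Case (0) holds because $Q_m$ is acyclic. In the other cases, $W$ receives a collapse map from a spectrum of this kind, so the image of the edge map contains $P_m$.

Let $m=3q+1$. There is a cofiber sequence $S^{-4}\to W'\to W$ with $W'$ as in case (0). It gives an exact sequence
\begin{equation}\label{case1}
0\to P_{3q}/(I+\Z_3[\Delta^3])b^q\to\tmf_*W\to\Gamma_{*+3}\to0.
\end{equation}
The left term maps onto $P_m$. The kernel is $\Z/3$ in degrees $20$ and $44$ modulo $72$, generated by $\Delta^lb^q$ with $3\nmid l$.

By the geometric boundary theorem \cite[Theorem 2.3.4]{Ravenel}, the right map is compatible with the connecting map of \eqref{Qseq}. The classes of $\Gamma$ in degrees $3$ and $27$ modulo $72$ are detected by $\alpha\Delta^l$ with $\res l\leq1$. Their lifts therefore map to $\pm\Delta^lx^m$ modulo $P_m$, and they contribute no torsion. The other classes of $\Gamma$ lift to degrees not divisible by $4$, and these give the rest of $D'$.

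The class $\xi$ maps to $\beta$, which proves the claims in degrees $10$, $27$ and $37$. It is detected in $E_2^1$, and $H^s(Q_m)\cong H^{s+1}(A)$ for $s\geq1$. So $\alpha\beta\xi$ is represented by a nonzero class in $E_2^4$, which no differential can hit.

Finally let $m\equiv2$, and consider $S^0\to W\to W''$, with $W''$ as in case (0). The boundary map lands in degrees congruent to $3$ modulo $4$. There $\tmf_*$ is detected in $E_2^1$, which injects into $E_2^1(W)$ by \eqref{Qseq}. So the boundary map is zero, and
\begin{equation}\label{case2}
0\to\tmf_*\to\tmf_*W\to P_{m+1}\to0
\end{equation}
is exact. This gives the torsion. It also shows that $\Delta^lx^m$ lies in the image of the edge map exactly when $\Delta^l$ comes from $\tmf_*$.
\end{proof}

\section{The Cofiber of the Transfer as a Module}\label{transfer}

Let $R_n$ be the cofiber of the transfer $X_3=BD_{2n}\to S^0$. For $n=3$, this is the spectrum $R_3$ of \cite{Hill}.

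\begin{thm}\label{Rn}
As a $\tmf_*$-module,
\[\tmf_*(R_n)\cong J/(J_{<d-1}+\psi_nJ),\]
graded so that the bottom cell is $b^{(d-1)/3}$. The image of the transfer in $\tmf_*$ is $\Gamma$.
\end{thm}

\begin{proof}
The spectrum $Y_{-1}$ is equivalent to a summand of $\mathbb CP^\infty_+$, so it splits as $S^0\vee Y_3$. The cofiber of $Y_3\to Z_{-1}$ is built from $S^0$ and $\Sigma X_3$. Its attaching map is that of $X_3$ to the $(-1)$-cell of $L_{-1}^\infty$, which is the transfer up to a unit. So this cofiber is $R_n$.

In the proof of Proposition \ref{model}, $\cF Y_3\subset\cF Y_{-1}$ is the annihilator of $1\in A[[z]]$, namely $yA[x]$. Hence $\cF Y_3\to\cF Z_{-1}$ is $\psi_n\colon Q_0\to Q_{d-1}$. This map is injective, and both comodules are acyclic, which gives the formula. Since $\Gamma$ acts trivially and $X_3$ is rationally trivial, the kernel of $\tmf_*\to\tmf_*(R_n)$ is $\Gamma$.
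\end{proof}

The substitution $u=a_1^2/4$, $v=a_1a_3/2$, $b=a_3^2/4$ identifies $J/\psi_3$ with $\Z_3[a_1^2,a_1a_3,a_3^2]$. This is a lattice in the modular forms for $\Gamma_0(3)$. The trace to level one is $\Tr(h)=\sum h(x_i)\in\MF[\frac13]$, where $x_1,\dots,x_4$ are the roots of $\psi_3$.

\begin{thm}\label{R3}
As a $\tmf_*$-module,
\[\tmf_*(R_3)\cong\Tr\big(\Z_3[a_1^2,a_1a_3,a_3^2]\big)\subset\MF[\tfrac13].\]
The elements $\Tr(v^ib^j)$ with $i,j\geq0$ form a $\Z_3$-basis.
\end{thm}

\begin{proof}
The monomials $u^pv^q$ and $v^ib^{j+1}$ form a basis of $J/\psi_3$. Modulo $3$, the elements $u^pv^q\Delta^l$ with $q\leq2$ have $x$-degree at most $2$. They form a basis of $J_{<3}/3\cong J/(3,b)$, because $\Delta\equiv16v^2(u^2-4v)\bmod b$. Modulo $\psi_3$, we have $\Delta=8v^3-432b^2$. Thus $J_{<3}/3$ maps isomorphically onto the span of the $u^pv^q$ in $J/(3,\psi_3)$. By Theorem \ref{Rn}, $\tmf_*(R_3)$ is free over $\Z_3$ on the $v^ib^{j+1}$.

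The $\MF$-linear map $h\mapsto12\sum h(x_i)/\psi_3'(x_i)$ vanishes on $J_{<3}+\psi_3J$. Since $\psi_3'=12b$, it sends $bh$ to $\Tr(h)$. In particular, it sends the bottom cell to $4$. It is therefore a rational isomorphism on $\tmf_*(R_3)$, and so it is injective.
\end{proof}

\begin{remark}
Newton's identities give $\Tr(v)=c_4/6$, $\Tr(b)=c_6/108$, and
\[\Tr(b^2)=28\Big(\frac{c_6}{864}\Big)^2+\frac{16}3\Big(\frac{c_4}{48}\Big)^3.\]
The last element does not lie in $\Z_3[\frac{c_4}3,\frac{c_6}{27}]$, the module given in \cite[Theorem 4.4]{Hill}. A module isomorphism between the two lattices would be multiplication by a unit of $\Z_3$, so they are not isomorphic.
\end{remark}

\section{The Cokernel of the Division Polynomial}\label{coker}

We now compute $P_{m+d}/\psi_nP_m$ as an abelian group. Let $\Lambda=\Z_3[[a,c]]$, and let $F^M$ be the ideal generated by the monomials of weight at least $M$. The substitution used in \eqref{cov} embeds the weight $w$ part of $J[b^{-1}]$ in $\Lambda$. An element lands in $F^M$ exactly when its $x$-degree is at most $w-M$. Let $L_w$ be the closure of the image, with the induced filtration, and put
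\[G(w,N)=L_w/(\psi_nL_{w-d}+F^NL_w).\]
This depends only on $N$ and $\res w$, and it vanishes for $N\leq0$. By \eqref{badic}, it is the weight $w$ part of $P_{m+d}/\psi_nP_m$ when $N=w-m-d+1$.

We define elements $y_M\in F^ML_w$ for $M=0,2,3,4,\dots$. Up to the power of $b$ needed to reach weight $w$, the element $y_0$ is $1$, $u$ or $v$, and
\[y_{2p+2}=\eta_0^p\eta_j,\qquad y_{2p+3}=\eta_0^p\kappa_j,\qquad\text{where }j=\res{w-M}.\]
By Lemma \ref{leading}, these form a filtered topological basis of $\bar L_w=L_w/\Delta L_{w-6}$. In these bases, multiplication by $\psi_n$ is triangular with nonzero diagonal. The snake lemma therefore gives an exact sequence
\begin{equation}\label{Dseq}
0\to G(w-6,N-6)\xrightarrow{\Delta}G(w,N)\to\bar G(w,N)\to0,
\end{equation}
where $\bar G(w,N)=\bar L_w/(\psi_n\bar L_{w-d}+F^N\bar L_w)$.

Put $\sigma_s=(3^s-1)/2$. For $i\geq0$, define $s(i)$ by $\sigma_{s(i)-1}\leq i<\sigma_{s(i)}$, and put $\mu(i)=i+\res{i-w}$. Define
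\begin{equation}\label{B}
B(w,N)=\bigoplus_{\substack{0\leq i<(n-1)/2\\ \mu(i)<N}}\Z/3^{\epsilon(i)},\qquad
\epsilon(i)=r-s(i)+\Big\lceil\frac{N-\mu(i)}{3^{s(i)-1}}\Big\rceil.
\end{equation}
The formulas for $K$-theory have this shape with $i$ in place of $\mu(i)$; compare \cite{Yanagida,Hashimoto}.

\begin{thm}\label{alg}
The sequence \eqref{Dseq} splits, and $\bar G(w,N)\cong B(w,N)$ for $N\geq2$.
\end{thm}

To prove this, we fix $e\geq1$ and find the leading terms of the subgroup
\[\fa=\psi_nL_{w-d}+3^eL_w.\]
We first work in $\Lambda$, and then descend to $L_w$. Call $s$ \emph{admissible} if $1\leq s\leq r$ and $e-r+s\geq1$, and for such $s$ put
\[h_s=\sigma_{s-1}+(e-r+s)3^{s-1}=(e-r+s)\sigma_s-(e-r+s-1)\sigma_{s-1}.\]
There are $\min(e,r)$ admissible indices. The sum of the $h_s$ telescopes to $e\sigma_r$, and consecutive $h_s$ differ by at least $6$.

\subsection{Relations in $\Lambda$}

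\begin{lemma}\label{pade}
The following hold in $\Lambda$.
\begin{enumerate}
\item Modulo $3$ and $F^{\sigma_r+1}$, $\psi_n$ is a unit multiple of $a^{\sigma_r}$.
\item The ideal $(\psi_n)+F^3$ contains $3^{r-1}(3+4a)$ and $3^{r+2}$.
\item If $s$ is admissible, then $3^{r-s}a^{h_s}\in(\psi_n,3^e)+F^{h_s+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an element of $\Lambda$ or $\Lambda/3$ has \emph{type} $i$ if it is a unit multiple of $a^i$ modulo $F^{i+3}$. Types add under multiplication.

The series $\phi_s=[3^s](z)/[3^{s-1}](z)$ is even and has weight $0$. Putting $z^2=x^2/b$ makes it an element of $\Lambda$ with constant term $3$. By \eqref{nseries}, $\psi_n$ is a unit multiple of $\phi_1\cdots\phi_r$. Apply \eqref{psi3}, and \eqref{nseries} for $n=3$, at the point $[3^{s-1}](z)$. We find that modulo $3$, $\phi_s$ is $(\phi_1\cdots\phi_{s-1})^2$ times an element of type $1$. By induction, there are $\chi_s\in\Lambda$ of positive type such that $\chi_1\cdots\chi_s$ has type $3^{s-1}$ and is congruent to $\phi_s$ modulo $3$. The difference $\phi_s-\chi_1\cdots\chi_s$ is $3$ times a unit. Hence, up to a unit,
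\[\psi_n=(3-\gamma_1)\cdots(3-\gamma_r),\]
where $\gamma_s$ has type $3^{s-1}$ and $\gamma_{s+1}\in\gamma_sF^1$. This proves (1). It also shows that $\psi_n$ is a unit multiple of $3^{r-1}\psi_3$ modulo $F^3$. Since
\[\psi_3=3+4a+6c-c^2\equiv(3+4a)(1+2c)\mod F^3\]
and $27\in(3+4a)+F^3$, we obtain (2).

For (3), put $p=e-r+s$ and
\[U(\tau)=\prod_{i\leq s}\Big(1-\frac{\gamma_s}{\gamma_i}\tau\Big)\prod_{i>s}\Big(\tau-\frac{\gamma_i}{\gamma_s}\Big)\equiv(1-\tau)\tau^{r-s}\mod F^1.\]
There is a monic $V\in\Lambda[\tau]$ of degree $p-1$ such that the coefficients of $\tau^{r-s+1},\dots,\tau^{e-1}$ in $UV$ vanish. Indeed, this is a square linear system whose matrix modulo $F^1$ is triangular with diagonal entries $\pm1$. The solution modulo $F^1$ is $1+\tau+\dots+\tau^{p-1}$. So the coefficient of $\tau^{r-s}$ in $UV$ is a unit. The lower coefficients, if there are any, are divisible by $\gamma_{s+1}/\gamma_s$.

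Put $\pi=\gamma_1\cdots\gamma_{s-1}\gamma_s^p$, which has type $h_s$. In $\Lambda[T]$, we have
\[\gamma_s^{p-1}V(T/\gamma_s)\cdot\prod_i(T-\gamma_i)=\pm\pi\gamma_s^{r-s}(UV)(T/\gamma_s),\]
and the first factor on the left has coefficients in $\Lambda$. Modulo $T^e$ and $\pi\gamma_{s+1}$, the right side is a unit multiple of $\pi T^{r-s}$. (For $s=r$, read $\gamma_{r+1}=0$.) Since $\gamma_{s+1}\in F^3$, setting $T=3$ proves (3).
\end{proof}

\subsection{Relations in $L_w$}

\begin{lemma}\label{retract}
An element of $L_w$ which lies in $(\psi_n,3^e)\Lambda+F^{M+3}$ lies in $\fa+F^{M+1}L_w$.
\end{lemma}

\begin{proof}
For $h\in\Z_3[a_2,a_4,x]$, let $\Pi(h)\in A[x]$ be the coefficient of $T^2$ in the remainder of
\[(x-T)^2\,h\big(\tfrac12f''(T),f'(T),x-T\big)\]
on division by $f(T)$. A translation does not change the leading coefficient of a quadratic, so $\Pi(h)\in J$. If $h$ is obtained from an element of $J$ by setting $a_6=0$, then the second factor is congruent to that element modulo $f(T)$. So $\Pi$ is $J$-linear, and $\Pi(1)=1$. It preserves weight and raises the $x$-degree by at most $2$.

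After inverting $b$ and completing, we obtain retractions $\Pi_w\colon\Lambda\to L_w$ with $\Pi_w(F^{M+3})\subset F^{M+1}L_w$ and $\Pi_w(\psi_n\phi)=\psi_n\Pi_{w-d}(\phi)$. Applying $\Pi_w$ proves the lemma.
\end{proof}

Put $\delta=\mu(0)=\res{-w}$. The formula for $\mu$ defines a permutation of $\Z$, with inverse $\mu^{-1}(M)=M-\res{w-M}$. For $M\geq2$, call an admissible $s$ \emph{available at $M$} if either $s\geq2$ and $\mu^{-1}(M)\geq h_s$, or $s=1$ and $M-\delta\geq h_1$.

\begin{lemma}\label{key}
If $s$ is available at $M$, then $3^{r-s}y_M\in\fa+F^{M+1}L_w$.
\end{lemma}

\begin{proof}
By Lemma \ref{retract}, we may work in $\Lambda$ modulo $K=(\psi_n,3^e)+F^{M+3}$.

Suppose that $s\geq2$. Give the term $3^la^pc^q$ the value $2l+p$. By \eqref{cov}, every term of $\eta_j$ has value at least $2-j$, and every term of $\kappa_j$ has value at least $3-j$. So $y_M$ lies in the ideal generated by the terms $3^la^pc^q$ with $p+2q\geq M$ and $2l+p\geq h_s$. We claim that $3^{r-s+l}a^pc^q\in K$ for each such term.

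This is clear if $r-s+l\geq e$, and it follows from Lemma \ref{pade}(2) if $l\geq s+2$. Otherwise $s'=\max(s-l,1)$ is admissible, and
\[h_s-h_{s'}\geq6(s-s')\geq2l.\]
Thus $p\geq h_{s'}$, and the claim follows from Lemma \ref{pade}(3) for $s'$.

Suppose that $s=1$. We may replace $y_M$ by any element of $F^ML_w$ with the same leading coefficient up to a unit. We choose a power of $b$ times $\eta_1^p\eta_j$ or $\eta_1^p\kappa_j$, with $j$ now determined by the weight. Substituting $-4a$ for $3$ in \eqref{cov} gives
\begin{align*}
\eta_1&\in(a^2),&\eta_0&\in aF^1,&\eta_2&\in F^2&&\text{modulo }(3+4a)F^2,\\
\kappa_0&\in(a^3),&\kappa_2&\in a^2F^1,&\kappa_1&\in aF^2&&\text{modulo }(3+4a)F^3.
\end{align*}
For $\eta_1$ this uses $-6c+ac\equiv9ac$, and for $\kappa_2$ it uses $-12c^2-ac^2\equiv15ac^2$. The three columns have $\delta=0,1,2$. Hence our element lies in $a^{M-\delta}F^\delta+(3+4a)F^M$. Its product with $3^{r-1}$ lies in $K$ by parts (2) and (3) of Lemma \ref{pade}.
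\end{proof}

\subsection{Computing the Cokernel}

\begin{proof}[Proof of Theorem \ref{alg}]
Put $e_0=\min(e,r+1-\delta)$ and $e_1=0$. For $M\geq2$, let $e_M$ be the number of admissible $s$ which are not available at $M$. For each $M\neq1$, there is an element
\[z_M\in\fa\quad\text{with}\quad z_M\equiv3^{e_M}y_M\mod F^{M+1}L_w.\]
If some $s$ is available, this follows from Lemma \ref{key} for the largest one. If $M=0$ or no $s$ is available, we use either $3^ey_M$ or a unit multiple of $\psi_n$ times the corresponding basis element of $L_{w-d}$.

We claim that for $N\geq2$,
\begin{equation}\label{count}
\sum_{M<N}e_M=\min(h_1,N-\delta)+\sum_{s\geq2}\#\{0\leq i<h_s:\mu(i)<N\},
\end{equation}
where only the terms with admissible index are present. Exactly one $i\geq0$ has $\mu(i)<2$, and it is $0$ or $1$. So an admissible $s\geq2$ contributes to $\sum_{2\leq M<N}e_M$ one less than its term in \eqref{count}. We make up this deficit of $\min(e,r-1)$ from $e_0$. If $e<r$, nothing remains. If $e\geq r$, then $\min(h_1,2-\delta)$ remains. Adding the number of $M$ with $2\leq M<\min(N,h_1+\delta)$ gives the first term of \eqref{count}.

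For large $N$, the sum \eqref{count} is $\sum h_s=e\sigma_r$. So the images $\bar z_M$ span a closed subgroup of index $3^{e\sigma_r}$ in $\bar L_w$.

On the other hand, setting $c=0$ kills $\Delta$ and gives a map
\[\bar L_w/\psi_n\bar L_{w-d}\to\Z_3[[a]]/(\psi_n).\]
The target is free of rank $\sigma_r$, by Lemma \ref{pade}(1). The image contains the ideal $(a^2)$, because $y_M$ maps to a unit multiple of $a^M$ for $M\geq2$. It therefore has finite index. Hence the image $\bar\fa$ of $\fa$ has index at least $3^{e\sigma_r}$ in $\bar L_w$. We conclude that the $\bar z_M$ form a topological basis of $\bar\fa$. The case $e=1$ also shows that $\bar L_w/\psi_n\bar L_{w-d}$ is generated by $\sigma_r$ elements, so it is torsion free.

We can now split \eqref{Dseq}. Let $\bar h\in\bar L_w$ represent an element of $\bar G(w,N)$ killed by $3^e$. Modulo $\psi_n\bar L_{w-d}$, the element $3^e\bar h$ lies in $\bar\fa\cap F^N\bar L_w$, so it is a series in the $\bar z_M$ with $M\geq N$. The same series in the $z_M$ is an element $3^eh'+\psi_nh''$ of $\fa\cap F^NL_w$. By torsion freeness, $\bar h'\equiv\bar h$ modulo $\psi_n\bar L_{w-d}$. Thus $h'$ is a lift of $\bar h$ which is killed by $3^e$ in $G(w,N)$. Since $e$ is arbitrary, the sequence splits.

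It remains to identify $\bar G(w,N)$. For $N=2$, both it and $B(w,2)$ are cyclic of order $3^{r+1-\delta}$. Let $N\geq3$, so that $\mu(0)<N$. The length of $\bar G(w,N)/3^e$ is \eqref{count}. Its increase from $e-1$ to $e$ is the number of cyclic summands of order at least $3^e$. We compare this increase with \eqref{B}, one index $s$ at a time.
\begin{itemize}
\item An index with $e-r+s=1$ contributes the number of $i<\sigma_s$ with $\mu(i)<N$. These are the summands with $s(i)\leq s$, all of which have $\epsilon(i)\geq e$.
\item An index $s\geq2$ with $e-r+s\geq2$ contributes the number of $i'$ in $[h_s-3^{s-1},h_s)$ with $\mu(i')<N$. Write $i'=i+(e-r+s-1)3^{s-1}$. Since $\mu(i+3)=\mu(i)+3$, this counts the summands with $s(i)=s$ and $\epsilon(i)\geq e$.
\item If $e>r$, the index $s=1$ contributes $1$ exactly when $e\leq r-1+N-\delta=\epsilon(0)$.
\end{itemize}
So the two groups have the same number of summands of order at least $3^e$ for every $e$.
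\end{proof}

\section{The $\tmf$ Homology of $BC_n$ and of Stunted Lens Spaces}\label{lens}

\begin{thm}\label{main}
Let $n=3^r$, let $k$ be odd, and let $t\geq k$. Then
\[\tmf_t(X_k)\cong E_t\oplus\bigoplus_NB(t+1,N),\]
where $B$ is given by \eqref{B}, and the sum is over the integers $N\geq2$ for which $t-k-4(N-1)$ is a nonnegative multiple of $24$. The group $E_t$ is cyclic. It depends on $t-k$ modulo $72$ as follows, and it is zero in all other cases.
\[
\begin{array}{c|ccc|c}
k\bmod3&t-k\equiv0&t-k\equiv24&t-k\equiv48&E_t=\Z/3\text{ for }t-k\text{ in}\\ \hline
0&\Z/3^r&\Z/3^r&\Z/3^{r-1}&D'\\
1&\Z/3^r&\Z/3^{r-1}&\Z/3^r&D\cup(D'+1)\\
2&\Z/3^r&\Z/3^{r+1}&\Z/3^{r+1}&D+1
\end{array}
\]
There is one exception. If $n=3$, $k\equiv1\bmod3$ and $t-k\equiv8\bmod72$, then the summand $E_t\oplus B(t+1,3)=\Z/3\oplus\Z/3$ is replaced by $\Z/9$.
\end{thm}

Two of the extension problems need the following lemma. For $q\geq1$, put
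\[J'=J_{<3q}+b^q(I+Iu+I\eta_1+I\kappa_1).\]

\begin{lemma}\label{indiv}
In weight $3q+6l$, we have $J_{<3q+2}=J'+\Z_3\Delta^lb^q$. The element $\Delta^lb^q$ does not lie in $J'+3J+\psi_nJ$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{leading}, since $I=\MF$ in weights not divisible by $6$. For the second, suppose that $\Delta^lb^q-h\equiv\psi_3g\bmod3$ with $h\in J'$. By \eqref{psi3}, $g$ has $x$-degree at most $3q-2$ modulo $3$, and the coefficient of $x^{3q}$ in $\psi_3g$ lies in $(3,a_2)$. Since $I\subset(3,a_2)$, we get $\Delta^l\in(3,a_2)$. This is false, because $\Delta\equiv-a_4^3$ modulo that ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $m\geq2$ congruent to $k$ modulo $3$. The map $\tmf_*Y_k\to\tmf_*Z_k$ is injective modulo torsion, and we claim that it vanishes on torsion. By Proposition \ref{YZ}, both sides have torsion only if $k\equiv1$. The common degrees are then $D\cap D'=\{10,20,27,37\}$ modulo $72$. The torsion classes of $Y_k$ in these degrees are multiples of $\xi$, and $\xi$ maps to a zero group. This proves the claim, and we obtain exact sequences
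\begin{gather}
0\to C_t\to\tmf_tX_k\to\Tors\tmf_tY_k\to0,\label{ext1}\\
0\to\Tors\tmf_{t+1}Z_k\to C_t\to\bar C_t\to0.\label{ext2}
\end{gather}
Here $C_t$ is the cokernel of $\tmf_{t+1}Y_k\to\tmf_{t+1}Z_k$, and $\bar C_t$ is the cokernel on the torsion free quotients. The two torsion groups give the last column of the table. They are never both nonzero.

The group $\bar C_t$ vanishes unless $t-k=4(N-1)$ for an integer $N$. The corresponding weight is $w=m+d+N-1\equiv t+1\bmod3$. If $N\not\equiv1\bmod6$, then $\bar C_t=G(w,N)$, which is the stated sum by Theorem \ref{alg}.

Suppose that $N=6l+1$. The torsion free quotients contain the lattices of multiples of $\Delta^lx^m$ and $\Delta^lx^{m+d}$. By Lemma \ref{leading} and Proposition \ref{YZ}, these are generated by $\nu_m\Delta^lx^m$ and $\nu_{m+d}\Delta^lx^{m+d}$, where $\nu_i=1$ if $\res l+\res i\leq2$ and $\nu_i=3$ otherwise. The quotients by these lattices are the same as for $P_m$ and $P_{m+d}$. Hence there is an exact sequence
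\[0\to\Z/(n\nu_m/\nu_{m+d})\to\bar C_t\to G(w,N)/\Delta^lG(w-6l,1)\to0.\]
By Theorem \ref{alg}, the last group is the stated sum, and it lifts to $G(w,N)$. It therefore lifts to $\bar C_t$, and the sequence splits. This gives the three middle columns of the table.

It remains to solve \eqref{ext1} and \eqref{ext2} when $4\mid t-k$. Below, congruences for $k$ are modulo $3$, and those for $t-k$ are modulo $72$. We use that an element of order $3$ which is not divisible by $3$ generates a summand.

\smallskip\noindent
\emph{The case $k\equiv0$, $t-k\equiv20,44$.} Write $m+d=3q+1$. By \eqref{case1}, $C_t$ is the weight $3q+6l$ part of $J/(J_{<3q}+Ib^q+\psi_nJ)$, and the torsion class of $Z_k$ is $\Delta^lb^q$. This class is not divisible by $3$, by Lemma \ref{indiv}.

\smallskip\noindent
\emph{The case $k\equiv2$, $t-k\equiv4,28$.} There is a map $S^k/3\to S^k/n\subset X_k$ which has degree one on the top cell. Every class of $\Gamma$ on the bottom cell of $Y_k$ lifts to $\tmf_*(S^k/3)$, which is killed by $3$. So \eqref{ext1} splits.

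\smallskip\noindent
\emph{The case $k\equiv1$, $t-k\equiv20,28$.} In the first case, the torsion class of $Z_k$ supports a nonzero multiplication by $\beta$ in $\tmf_*X_k$, so it is not divisible by $3$. In the second, we lift $\xi$ to $\tmf_*X_k$ and multiply by $\beta^2$ and a power of $\Delta^3$. This gives a lift of order $3$.

\smallskip\noindent
\emph{The case $k\equiv1$, $t-k\equiv40$.} Write $m+d=3q+2$, and let
\[\theta\colon J\to P_{3q}=\tmf_*Z_{k-8}\to\tmf_*Z_k.\]
We are concerned with weight $3q+6l$, where $t-k=24l-8$. The images of $b^q$, $b^qu$, $b^q\eta_1$ and $b^q\kappa_1$ under $\theta$ are torsion. They have degrees $-8,-4,4,8$ measured from the bottom cell, so they vanish. As $I$ comes from $\tmf_*$, we have $\theta(J')=0$.

The map $\tmf_{t+1}Y_{k-8}\to\tmf_{t+1}Y_k$ is onto, by \eqref{case1} and \eqref{case2}. By \eqref{H0}, the image of $\tmf_{t+1}Y_{k-8}$ in $P_{3q}$ lies between $\psi_nJ$ and $\psi_nJ+n\Z_3\Delta^lb^q$. Hence the image of $\tmf_{t+1}Y_k$ in $\tmf_{t+1}Z_k$ is $\theta(\psi_nJ)$.

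If $\theta(\Delta^lb^q)=0$, then $\theta$ kills $J_{<3q+2}$ in this weight, and it induces a section of \eqref{ext2}. Otherwise $\theta(\Delta^lb^q)$ is the torsion class, and $C_t$ is the weight $3q+6l$ part of $J/(J'+\psi_nJ)$. Then Lemma \ref{indiv} splits \eqref{ext2}.

\smallskip\noindent
\emph{The case $k\equiv1$, $t-k\equiv8$.} Multiplication by a power of $\Delta^3$ embeds $C_{k+8}$ as a summand of $C_t$, and it is an isomorphism on the right terms of \eqref{ext1}. So we may take $t=k+8$. We then have an extension of $\Z/3$ by $B(1,3)=\Z/3^r\oplus\Z/3^{r-1}$.

Take $m=1$. Since $\psi_n$ is injective, the Adams--Novikov $E_2$ term for $\tmf_*\Sigma X_k$ is $H^*(Q_{d+1}/\psi_nQ_1)$. A class in $H^s$ lies at least $3s$ degrees above the bottom cell. So $\tmf_{k+8}X_k$ equals $H^0$ in this degree. Its subgroup killed by $3$ consists of the invariants of weight $3$ in $Q_1/3$ which map to zero in $Q_{d+1}/3$. The invariants have the basis
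\[x^3,\qquad a_2x^2+a_4x,\qquad a_2^2x.\]
If $r\geq2$, then $\psi_n$ kills all three, by Lemma \ref{pade}(1). The group then has rank $3$, so the extension splits. If $r=1$, their images are $a_2x^6$, $a_2^2x^5$ and $0$. The group is then cyclic of order $9$.
\end{proof}

\begin{cor}
Let $\Omega$ be a finite group with Sylow $3$-subgroup $C_n$. If $C_n$ is central in its normalizer, then $\tmf_*(B\Omega)=\tmf_*(X_1)\oplus\tmf_*(X_3)$. Otherwise $\tmf_*(B\Omega)=\tmf_*(X_3)$.
\end{cor}

\begin{proof}
The normalizer acts on $C_n$ either trivially or through $\pm1$. The mod $3$ cohomology of $\Omega$ is the ring of invariants of this action \cite{Swan}.
\end{proof}

\begin{remark}
For $n=3$, the group $B(w,N)$ is cyclic of order $3^{N-\res{-w}}$. If $k=3$ and $N=6l+3j+2i$ with $0\leq i\leq2$, this order is $3^{6l+3j+i}$. We recover the groups of \cite[Theorem 5.1]{Hill}. The hidden extension found there is the class $\alpha\beta\xi$ of Proposition \ref{YZ}.
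\end{remark}

\section{The Tate Spectra of $\tmf$}\label{tate}

We use the standard grading, in which Tate spectra are rings. The spectrum denoted $\tmf^{t\Sigma_3}$ in \cite{Hill} is the desuspension of ours.

\subsection{The Homotopy Ring}
Completions below are taken in the graded sense, and $y$ has degree $6$, with $y^2=b$.

\begin{thm}\label{tatehtpy}
There is a ring isomorphism
\[\pi_*\tmf^{tC_n}\cong\Z_3[u,v,y^{\pm1}]^\wedge_{(u,v)}/(\psi_n).\]
In particular, $\pi_*\tmf^{tC_3}\cong\Z_3[a_1,a_3^{\pm1}]^\wedge_{(a_1)}$ with $|a_i|=2i$, and $\pi_*\tmf^{t\Sigma_3}$ is the subring in degrees divisible by $4$.
\end{thm}

\begin{proof}
We first identify $L_w$. Since $a_6=b-vx+ux^2-x^3$, the ring $\Z_3[a_2,a_4,x,b^{-1}]$ is free over $J[b^{-1}]$ on $1,x,x^2$, and $x$ is a unit in it. Its ideal $(3,u,v)$ equals $(3,a_2,a_4)$, so its completion in each weight is $\Lambda$. Hence $L_w$ is the weight $w$ part of $J[b^{-1}]^\wedge_{(u,v)}$.

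The spectrum $\tmf^{tS^1}$ is the limit of $\Sigma^2\tmf\wedge(\mathbb CP^\infty)^{j\lambda}$ as $j\to-\infty$ \cite{GM}. On each of the two summands, we may take the limit over the acyclic terms $Y_k$, where the transition maps are surjective. This gives
\[\pi_*\tmf^{tS^1}=\bigoplus_w(L_w\oplus yL_w)=\Z_3[u,v,y^{\pm1}]^\wedge_{(u,v)},\]
as a subring of $\pi_*\tmf_1(2)^{tS^1}=\Z_3[a_2,a_4]((z))$.

Finally, $\tmf^{tC_n}$ is the cofiber of $(\tmf\wedge S^{-\lambda^{\otimes n}})^{tS^1}\to\tmf^{tS^1}$. The proof of Proposition \ref{model} applies to the Thom spectra of $j\lambda-\lambda^{\otimes n}$, with $\psi_n^{-1}$ in place of $\psi_n$ in the pairing. It shows that this map is multiplication by $\psi_n$ on homotopy groups. For $n=3$, put $a_3=2y$ and $a_1=v/y$. The relation $\psi_3=0$ then reads $u=a_1^2/4$.
\end{proof}

\subsection{A Splitting Result}
We need two known equivalences. The first is the theorem of Davis, Johnson, Klippenstein, Mahowald and Wegmann \cite{DJKMW} at the prime $3$:
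\begin{equation}\label{djkmw}
\BP2^{t\Sigma_3}\simeq\prod_{j\in\Z}\Sigma^{4j}\BP1.
\end{equation}
The second, which Hill attributes to Hopkins and Mahowald, is
\begin{equation}\label{wood}
\tmf\wedge C\simeq\BP2\vee\Sigma^8\BP2,\qquad C=S^0\cup_{\alpha_1}e^4\cup_{\alpha_1}e^8.
\end{equation}
It can be deduced as follows. Rezk's computation of $H_*(\tmf;\F_3)$, recalled in \cite[(2.1)]{Culver}, shows that $H^*(\tmf\wedge C)$ has the submodule $H^*\BP2$ with quotient $\Sigma^8H^*\BP2$. This extension splits. Indeed, there is no odd cohomology below degree $53$, so the first three Milnor primitives kill any lift of the generator in degree $8$. A theorem of Lee \cite[Theorem 1.7]{Lee}, building on Angeltveit and Lind \cite{AL}, says that a finite type spectrum with the cohomology of $\BP2\vee\Sigma^8\BP2$ over the Steenrod algebra is equivalent to it.

\begin{thm}\label{split}
There are equivalences of spectra
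\[\tmf^{tC_3}\simeq\prod_{j\in\Z}\Sigma^{6j}\ku,\qquad
\tmf^{t\Sigma_3}\simeq\prod_{j\in\Z}\Sigma^{12j}\big(\BP1\vee\Sigma^8\BP1\big).\]
The second spectrum is equivalent to neither the wedge nor the product of the $\Sigma^{12j}\BP1$. In particular, \cite[Conjecture 7.2]{Hill} holds.
\end{thm}

\begin{proof}
Write $T=\tmf^{t\Sigma_3}$ and $V(1)=S/(3,v_1)$. By \eqref{psi3} and \eqref{nseries}, $v_1\equiv\pm a_2\equiv\pm u\bmod3$. Theorem \ref{tatehtpy} then gives
\[V(1)_*\tmf^{tC_3}=\F_3[a_3^{\pm1}]\{1,a_1\},\qquad V(1)_*T=\F_3[a_3^{\pm2}]\{1,a_1a_3\}.\]
Since $V(1)_*\BP1=\F_3$ and $V(1)_8T\neq0$, this proves the last claims.

The ring spectrum $T$ has even homotopy, so $T$ is a retract of $T\wedge C$. By \eqref{djkmw} and \eqref{wood}, $T\wedge C$ is a product of spectra $\Sigma^{4j}\BP1$, two for each $j$. The two factors with $j=0$ carry all of $V(1)_0(T\wedge C)$. One of them therefore gives a map $\BP1\to T$ which is an isomorphism on $V(1)_0$. Multiplying it by the basis elements above, we obtain $V(1)$-equivalences
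\[\bigvee_j\Sigma^{12j}\big(\BP1\vee\Sigma^8\BP1\big)\to T,\qquad
\bigvee_j\Sigma^{6j}\big(\BP1\vee\Sigma^2\BP1\big)\to\tmf^{tC_3}.\]
The maps from these wedges to the corresponding products are also $V(1)$-equivalences. The products and the Tate spectra are limits of bounded below $3$-complete spectra, so they are $V(1)$-local. Each product and the matching Tate spectrum are thus localizations of the same wedge. Since $\ku\simeq\BP1\vee\Sigma^2\BP1$, the theorem follows.
\end{proof}

\end{document}
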